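# The Kepler Change of Time and a Converse of the Maupertuis Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Kepler changes of time for separable systems on closed manifolds, without assuming that the separated variables stay fixed. If $H+av$ has a quadratic integral of Benenti type for four values of $a$, then either one separation serves for all $a$, or the family consists of Neumann systems or of spherical pendulums. On closed surfaces the same method inverts the Maupertuis principle: quadratic integrals on four energy levels force a global integral of degree at most four. The data need only be smooth, and the number of values cannot be lowered in either statement.

## 1 Introduction

A spherical pendulum gives a first example. On the unit sphere in $\mathbb R^3$ take
$$H=|p|^2+x_1,\qquad v=2+x_3 .$$
For every $a$ the Hamiltonian $H+av$ is again a pendulum. Its axis is $(1,0,a)$, and it conserves $J_1+aJ_3$, where $J=x\times p$. The Kepler change of time
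$$d\tilde t=v\,dt,\qquad \widetilde H=\frac{H-b}{v}\tag{1.1}$$
identifies the level $H+av=b$ with the level $\widetilde H=-a$. Hence $\widetilde H$ has the cubic integral $J_1-\widetilde HJ_3$. Each member of the family separates in spherical coordinates. These coordinates turn with $a$, however, and $\widetilde H$ has no nontrivial quadratic integral.

The map (1.1) is also called coupling constant metamorphosis [2] or the Stäckel transform [3]. Tsiganov [1] studied it, together with the Maupertuis–Jacobi map, as a canonical transformation of the extended phase space. His generalized Kepler change of time [1, Proposition 1] relates two Stäckel systems whose matrices differ in one row. Their separated variables are the same, so our example is not covered. He left open how to find the changes of time of a given system.

Later work enlarged the sufficient conditions. Sergyeyev and Błaszak [4] exchanged several couplings at once, and Kalnins, Miller and Post [5] treated integrals of higher degree. Both start from integrals that are given as regular functions of the couplings. Linear families with a fixed Killing tensor are described conformally in [6].

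A similar question arises for the Maupertuis principle. A quadratic integral on one energy level need not extend to other levels [7]. Separation on two levels *in the same coordinates* gives separation on all levels [8]. Pucacco and Rosquist [9] gave examples in which the coordinates depend on the energy. For magnetic flows on the torus, integrals on several levels are studied in [10].

Here we allow the coordinates to depend arbitrarily on the coupling or on the energy, and we prove converse statements. On a closed manifold four values of the parameter suffice, three do not, and there are exactly two families outside the Stäckel case. The main results are Propositions 1 and 2. We reduce them to one problem on the sphere, solve it in Sections 4–7, and prove sharpness in Section 8.

## 2 The Kepler change of time for separable systems

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and put $T=g^{ij}p_ip_j$. All data are $C^\infty$. If a symmetric tensor $L$ satisfies
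$$\nabla_kL_{ij}=\tfrac12\left(g_{ik}\,\partial_j\operatorname{tr}L+g_{jk}\,\partial_i\operatorname{tr}L\right),\tag{2.1}$$
then $K=(\operatorname{tr}L)I-L$ is a Killing tensor. The function $K^{ij}p_ip_j+U$ is an integral of $T+V$ exactly when $dU=K\,dV$. This requires
$$d(K\,dV)=0.\tag{2.2}$$

We call $T+V$ *separable with tensor $L$* if such an integral exists and $L$ is not parallel. When $L$ has $n$ distinct nonconstant eigenvalues, these are the Benenti systems, whose Stäckel matrix is of Vandermonde type. We also allow multiple eigenvalues. On the round sphere the definition covers every orthogonally separable Hamiltonian [11].

**Proposition 1.** *Let $H=T+V$, and let $v$ be a function on $M$. Suppose that $H+av$ is separable for four distinct real values of $a$, with tensors that may depend on $a$. Then one of the following holds.*

*(a) One tensor $L$ serves for all $a$.*

*(b) Up to scale and a finite covering, $M$ is the unit sphere $x\cdot x=1$, and $V=x\cdot Ax$, $v=x\cdot Bx$ for symmetric matrices $A,B$.*

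*(c) Up to scale and a finite covering, $M$ is the unit sphere, and $V=c\cdot x+c_0$, $v=d\cdot x+d_0$.*

*For every $n\ge2$ the statement is false with three values in place of four.*

Suppose that $v$ has no zeros. Substituting $a=-\widetilde H$ turns integrals of $H+av$ into integrals of (1.1) and preserves involution [2, 5].

In case (a) this gives a quadratic integral. For Benenti systems it is the one-row change of [1].

In case (b) every $H+av$ is a Neumann system. Its classical integrals [12] give the commuting functions
$$\widetilde I_m=x\cdot C^mx+\sum_{i+j=m-1}\Big[(p\cdot C^ip)(x\cdot C^jx)-(x\cdot C^ip)(x\cdot C^jp)\Big],\qquad C=A-\widetilde HB .\tag{2.3}$$
Here $m=2,\dots,n$, the degree in the momenta is at most $2m$, and $A,B$ need not commute.

In case (c) the components of
$$x\wedge p\wedge(c-\widetilde Hd)\tag{2.4}$$
are integrals of degree at most three. Formulas (2.3) and (2.4) are direct applications of [2]. The new assertion is that the list is complete.

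*Reduction to the sphere.* Equation $dU=K\,dV$ is linear in $(U,V)$. So (a) holds if $V$ and $v$ are linearly dependent, or if two of the four tensors are dependent modulo $I$.

Otherwise (2.1) has at least three independent solutions. On a closed connected Riemannian manifold this implies that either $g$ has constant positive curvature or all solutions are parallel [13; 14, Theorem 2 and Remark 3]. The second possibility is excluded by our definition. It remains to treat the round sphere with four tensors that are pairwise independent modulo $I$.

## 3 The Maupertuis–Jacobi transformation on closed surfaces

For $E>\max V$, the trajectories of $H=T+V$ with energy $E$ are geodesics of the Jacobi metric $(E-V)g$. We call a quadratic integral *nontrivial* if the trace-free part of its leading tensor is not zero.

**Proposition 2.** *Let $H=T+V$ be a natural Hamiltonian on a closed connected surface. Suppose that its Jacobi metrics have nontrivial quadratic integrals for four distinct energies $E>\max V$. Then either $H$ has a nontrivial quadratic integral, or the orientable cover of the surface is $S^2$ and, for a suitable round metric on it,*
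$$H=\frac{|p|^2+x\cdot Ax}{x\cdot Bx}\qquad\text{or}\qquad H=\frac{|p|^2+c\cdot x+c_0}{d\cdot x+d_0}.\tag{3.1}$$
*The statement is false with three energies in place of four.*

Thus the only exceptions are Kepler changes of time of the Neumann system and of the pendulum. They have the integrals (2.3) and (2.4).

We use three known facts [15, 16, 17].

1. In a conformal coordinate, the trace-free part of a quadratic integral is $\operatorname{Re}(R\,p_z^2)$ with $R\,\partial_z^2$ holomorphic. So $R=0$ in genus at least two. On a torus with metric $W|dz|^2$, the function $R$ is constant and $\operatorname{Im}(R\,W_{zz})=0$.
2. On $S^2$, the trace-free part of a nontrivial quadratic integral is also that of a Killing tensor of some round metric in the same conformal class. That is, the coordinate net is sphero-conical or polar.
3. If the curvature of a closed surface is not constant, this trace-free part is unique up to a factor.

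*Reduction to the sphere.* We may assume that $V$ is not constant. On the level $H=E_j$, write the given integral as $F_j+G_j$. Here $F_j$ is quadratic and trace-free, and $G_j$ is a function on the surface.

Suppose that two of the $F_j$ are proportional, say $F_1=F_2=F$ after rescaling. Then
$$\{H,F+G_j\}=(H-E_j)\mu_j,\qquad j=1,2,$$
with $\mu_j$ linear in $p$. The cubic terms give $\mu_1=\mu_2$. As in [8], it follows that
$$F+G_1+\frac{H-E_1}{E_2-E_1}\,(G_2-G_1)$$
is an integral of $H$.

On a torus this always happens. A nonconstant Fourier mode that occurs in one of the four conformal factors occurs in at least three of them. If its wave vector is $k\in\mathbb C$, then $R_j\bar k^2$ is real for these three.

Only the sphere remains, with pairwise nonproportional $F_j$. By fact 2, the $j$-th Jacobi metric is $V_jg_j$, where $g_j$ is round and has a Killing tensor $K_j$ with trace-free part $F_j$. On the level $T_j=V_j$ the integral has the form $K_j(p,p)+U_j$. Its bracket with $T_j-V_j$ is linear in $p$ and vanishes on that level, so it vanishes identically. Hence $V_j$ satisfies (2.2) for $(g_j,K_j)$. On a surface every Killing tensor comes from a solution of (2.1).

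The exceptions do occur. Suppose that $A,B,I$, or respectively $c,d$, are linearly independent. The Jacobi metrics of (3.1) are then not round, and different energies give different nets. By fact 3, $H$ has no nontrivial quadratic integral.

## 4 Separable nets on the sphere

We regard $S^n$ as the projectivised null cone of $\mathbb R^{n+1,1}$, and denote the complex quadric by $\mathcal X$. Metrics conformal to the round one are positive functions $W$ on the cone, homogeneous of degree $-2$.

A timelike unit linear form $\ell$ gives coordinates $X=(x,\ell)$ with $\langle X,X\rangle=x\cdot x-\ell^2$. The round metric of the sphere $\ell=1$ is $\ell^{-2}$, and we write $W=V\ell^{-2}$. On this sphere the solutions of (2.1) are the restrictions to $x^\perp$ of constant symmetric forms $A$.

A *net* is a pair $(\ell,A)$ with $A$ not scalar. We say that $W$ is *separable in the net* if $V$ satisfies (2.2). We do not require $W>0$.

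Let $\alpha_0<\dots<\alpha_k$ be the eigenvalues of $A$. Let $E_i$ be the eigenspaces, $m_i$ their dimensions and $P_i$ the orthogonal projections, and put $\rho_i=P_ix\cdot P_ix$. The coordinates $\lambda_j\in[\alpha_{j-1},\alpha_j]$ are defined by
$$Q_t(x)=x\cdot(t-A)^{-1}x=\sum_{i=0}^k\frac{\rho_i}{t-\alpha_i}=\frac{\prod_{j=1}^k(t-\lambda_j)}{\prod_{i=0}^k(t-\alpha_i)}.\tag{4.1}$$
In particular $\rho_i$ is a constant multiple of $\prod_j(\alpha_i-\lambda_j)$.

Complete the $\lambda_j$ by angles in the spaces $E_i$. Then $L$ is diagonal. Its eigenvalue $\mu_u$ is $\lambda_j$ for the coordinate $u=\lambda_j$, and is $\alpha_i$ for an angle in $E_i$. Equation (2.2) becomes
$$\partial_u\partial_w\big((\mu_u-\mu_w)V\big)=0 .$$

For an angle $\vartheta$ in $E_i$, this says that $\rho_i\partial_\vartheta V$ does not depend on $\lambda$. Letting $\rho_i\to0$ shows that it is zero. So $V$ is invariant under the rotations of each $E_i$.

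The remaining equations give the classical Stäckel form
$$V=\sum_{j=1}^k\frac{f_j(\lambda_j)}{\Pi_j},\qquad \Pi_j=\prod_{l\ne j}(\lambda_j-\lambda_l).\tag{4.2}$$
It holds in each region where the one-dimensional projections $P_ix$ have fixed signs.

A net is *polar* if some $m_i$ equals $n$. We may then take $A=ee^{T}$ with a unit vector $e$. Separability means invariance under the rotations that fix the forms $\ell$ and $e\cdot x$. We identify polar nets for which these two forms span the same plane, so $\ell$ can be any timelike unit form in that plane.

All other nets are *conical*. For them $m_i\le n-1$, and we identify $(\ell,A)$ with $(\ell,cA+c'I)$ for $c\neq0$.

**Proposition 3.** *Let $W_1,\dots,W_4$ be pairwise nonproportional elements of a two-dimensional real space $\mathcal W$ of smooth functions of degree $-2$. Suppose that they are separable in four distinct nets $N_1,\dots,N_4$. Assume either that the nets have the same $\ell$, or that $n=2$. Then there is a form $\ell$, the common one in the first case, such that $\ell^2\mathcal W$ consists entirely of quadratic forms in $x$ or entirely of affine functions of $x$.*

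By the reductions above, this proves the classifications in Propositions 1 and 2. For the first, take $\mathcal W=\ell^{-2}\operatorname{span}(V,v)$. For the second, take $\mathcal W=\operatorname{span}(g,Vg)$.

Throughout the proof we use the fact that any two of the $W_j$ span $\mathcal W$. A regularity property of two of them therefore holds for all four.

## 5 Common leaves of different nets

We identify tangent vectors and covectors on the complex sphere $x\cdot x=1$. A nonzero vector $\nu$ is *characteristic* for a net if it is an eigenvector of $L$ and is orthogonal to the infinitesimal rotations of every $E_i$.

The principal symbol of (2.2) is $\pm\,\nu\wedge L\nu$. So if $\nu$ is not characteristic, a separable $V$ satisfies a scalar linear equation with analytic coefficients whose principal symbol does not vanish at $\nu$.

The eigenvector equation is
$$A\nu-t\nu=\kappa x,\qquad x\cdot\nu=0.\tag{5.1}$$
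For a characteristic vector it has two consequences.

- If $t$ is not an eigenvalue of $A$, then $\nu\parallel(t-A)^{-1}x$ and $Q_t(x)=0$.
- If $t=\alpha_i$, then $P_ix=0$ or $\nu$ is null. Indeed, if $P_ix\ne0$, then $\kappa=0$ and $\nu\in E_i$. Orthogonality to the rotations gives $\nu\parallel P_ix$. Then $x\cdot\nu=0$ gives $\rho_i=0$ and $\nu\cdot\nu=0$.

At a generic point the characteristic directions are therefore the $d\lambda_j$.

The *leaves* of a net are the following hypersurfaces of $\mathcal X$. A conical net has the *proper* leaves $Q_t=0$, where $t\in\mathbb C$ is not an eigenvalue. It also has the leaves $P_ix=0$ for $m_i=1$, and $\ell=0$. A polar net has the leaves $e\cdot x=c\,\ell$ for $c\in\mathbb C\setminus\{\pm1\}$, and $\ell=0$. A leaf defined by a real timelike form is called *imaginary*.

**Lemma 1.** *(i) A piece of a complex hypersurface whose normal is characteristic and not null lies in a leaf.*

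*(ii) Leaves are irreducible, and a proper leaf belongs to only one net.*

*(iii) Two distinct nets have finitely many common leaves. These are defined by real linear forms, and at most one of them is imaginary.*

*Proof.* (i) If the eigenvalue $t$ is identically $\alpha_i$, then $P_ix=0$ on the hypersurface, and so $m_i=1$. Otherwise differentiate $Q_{t(x)}(x)=0$ along the hypersurface. This gives $(\nu\cdot\nu)\,dt=0$, so $t$ is constant.

(ii) Leaves defined by linear forms are smooth quadrics of positive dimension. The singular points of a proper leaf are the null vectors of the spaces $E_i\otimes\mathbb C$. They have codimension at least two in the leaf, since $m_i\le n-1$. The leaf is a complete intersection, so it is normal and connected. Hence it is irreducible of degree four, and the quadrics containing it are spanned by $Q_t$ and $\langle X,X\rangle$.

The leaf therefore determines the operator $(t-A)^{-1}\oplus0$ on $\mathbb C^{n+2}$, up to a factor and a scalar shift. The only eigenspace that is not spacelike gives $\ell$. The zero eigenvalue on it fixes the shift. Thus $A$ is determined up to $A\mapsto cA+c'I$.

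(iii) If one of the nets is conical, this follows from (ii). Two polar nets with two common leaves have the same plane. If they share a nonreal leaf, they also share its conjugate. ∎

Let $\Sigma\subset\mathcal X$ consist of the four leaves $\ell_j=0$ and of all points where some vector is characteristic for two of the nets. This is an algebraic set. It is not all of $\mathcal X$, because otherwise two nets would share a one-parameter family of leaves.

Near common leaves we use Abel's elimination method from web geometry [18]. We carry it out with vector fields tangent to the leaf.

**Lemma 2.** *Let $(\delta,y)$ be coordinates near the origin of $\mathbb C^2$ or $\mathbb R^2$. Let $u_j,r_j,h$ be analytic, with $u_j,r_j\neq0$, and put $\tau_j=\delta r_j$. Assume that $r_i/r_j$ is not constant on $\delta=0$ for $i\ne j$, and that*
$$u_1\varphi_1(\tau_1)+u_2\varphi_2(\tau_2)+u_3\varphi_3(\tau_3)=h.\tag{5.2}$$
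*In the complex case, if the $\varphi_j$ are holomorphic in a punctured disc, they are meromorphic at $0$. In the real case, if they are smooth, they are analytic at $0$.*

*Proof.* Move the origin along $\delta=0$ so that all $\partial_y(r_i/r_j)$ are nonzero there. Let $Y_j$ be the analytic vector field with $Y_jy=1$ and $Y_j\tau_j=0$. It is tangent to $\delta=0$. With $\theta=\tau\,d/d\tau$ we have
$$Y_j\big[\psi(\tau_i)\big]=c_{ij}\,(\theta\psi)(\tau_i),\qquad c_{ij}=Y_j\log(r_i/r_j)\ne0\quad(i\neq j).$$

Divide (5.2) by $u_3$ and apply $Y_3$. This removes $\varphi_3$, and $\theta\varphi_1,\theta\varphi_2$ appear with nonvanishing coefficients. Divide by the coefficient of $\theta\varphi_2$ and apply $Y_2$. The result is
$$b_2\theta^2\varphi_1+b_1\theta\varphi_1+b_0\varphi_1+s\,\varphi_2=h',\qquad b_2\ne0 .$$
If $s\not\equiv0$, write $s=\tau_2^Ns'$ and move the origin along $\delta=0$ so that $s'\ne0$. Dividing by $s'$ and applying $Y_2$ once more removes $\varphi_2$.

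In either case, restriction to $y=\mathrm{const}$ gives an inhomogeneous linear equation for $\varphi_1$. It is monic in $\theta$ and has analytic coefficients, so $\tau=0$ is a regular singular point.

Its solutions grow at most like a power of $1/\tau$, which proves the complex statement. Its formal power series solutions converge, and the homogeneous equation has no nonzero flat solution. This proves the real statement. The same argument applies to $\varphi_2$ and $\varphi_3$. ∎

## 6 Analytic properties of the potentials

We use two standard theorems on a scalar linear equation with analytic coefficients.

- The analytic wave front set of a solution lies in the characteristic set [19, Theorem 8.6.1].
- A holomorphic solution extends across every noncharacteristic point of a $C^1$ boundary. This is Zerner's theorem [19, Theorem 9.4.7].

**Lemma 3.** *Under the hypotheses of Proposition 3, each of the four potentials has the form*
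$$V=\frac1{2\pi i}\oint\frac{f(t)\,dt}{\prod_j(t-\lambda_j)}\quad\text{(conical net)},\qquad V=f(e\cdot x)\quad\text{(polar net)}.\tag{6.1}$$
*Here $f$ is holomorphic near the segment $[\alpha_0,\alpha_k]$ or $[-1,1]$, respectively.*

*Proof.* The *walls* of a conical net are the real level sets $\lambda_j=t$ with $\alpha_{j-1}<t<\alpha_j$, and the spheres $P_ix=0$. The walls of a polar net are the parallels $e\cdot x=c$ with $|c|<1$.

*Step 1. Each $W_j$ is analytic at generic points of every wall of its net.*

A covector in the analytic wave front set of one member lies in that of at least three. So it is characteristic for three nets. In particular all members are analytic outside $\Sigma$. Only finitely many level sets have an open piece in $\Sigma$, so each $f_j$ in (4.2) is analytic outside a finite set.

Near a generic point of a wall $S$ of $N_1$, at most one term of (4.2) can therefore fail to be analytic:
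$$W_1=u\,\varphi(\tau)+h .\tag{6.2}$$
Here $u\ne0$ and $h$ are analytic, and $\varphi$ is smooth. On a level set or a parallel, $\tau$ is $\lambda_j-t$ or $e\cdot x-c$. On a sphere $P_ix=0$ we take $\tau^2=|\lambda_j-\alpha_i|$, for the root that tends to $\alpha_i$. If $m_i=1$, then $\tau$ is a signed analytic coordinate. If $m_i\ge2$, it is the length of an analytic multiple of the vector $P_ix$, and $\varphi$ is even.

Suppose that $\varphi$ is not analytic at $0$. By (6.2) and rotational symmetry, the wave front set of $W_1$ contains the whole conormal bundle of a piece of $S$. Characteristic sets are algebraic, so this bundle is characteristic for two fixed other nets, say $N_2$ and $N_3$.

If $S$ is a hypersurface, Lemma 1 shows that it lies in a common leaf of the three nets, defined by a real linear form.

If $S$ has codimension at least two, then $n\ge3$ and $\ell$ is common. So $S$ is a great sphere of positive dimension, with constant normal space $E_i$. For the matrix $A'$ of $N_2$, all vectors of $E_i$ satisfy (5.1) with the same $t$. Since $\dim E_i\geq2$, this $t$ is an eigenvalue $\alpha'_l$, and $P'_lx=0$ on $S$. Thus $E'_l\subset E_i$. Varying $x$ in (5.1) gives $\kappa=0$, so $E_i=E'_l$. The same holds for $N_3$.

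In both cases $S$ is cut out by a subspace $E$ that is an eigenspace for each of the three nets. For a polar net we choose $\ell$ here so that $S$ is the equator. If $\alpha$ is the eigenvalue, then (4.1) gives, to leading order and up to a constant,
$$\tau^2=\frac{|P_Ex|^2}{|G|},\qquad G=x\cdot(\alpha-A)^{-1}x\ \text{ on }E^\perp .$$
The restriction of $G$ to $S$, up to a factor, determines the net by the argument of Lemma 1(ii). So the three forms $G$ have nonconstant ratios on $S$.

Apply Lemma 2 to the linear relation between $W_1,W_2,W_3$ on a generic two-dimensional slice. It shows that $\varphi$ is analytic, a contradiction.

*Step 2. Conical nets.*

Split $V$ into parts that are even or odd in each one-dimensional projection $P_ix$. Each part is separable and has the property of Step 1.

Let $V$ be even in all these variables. By Whitney's theorem on even functions, it is smooth in the $\rho_i$. It is therefore smooth in $\lambda$ on the closed box $\prod_j[\alpha_{j-1},\alpha_j]$. By Step 1, each $f_j$ is analytic on its closed interval.

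Consider a point with $\lambda_j=\lambda_{j+1}=\alpha_j$ and the other coordinates interior. The function $(\lambda_j-\lambda_{j+1})V$ is analytic there. Its Taylor series is divisible by $\lambda_j-\lambda_{j+1}$, since $V$ is smooth. So it vanishes on the diagonal, which means that $f_j=f_{j+1}$ near $\alpha_j$. The $f_j$ are thus pieces of one function $f$, and (6.1) follows.

Now let $V$ be odd in some $P_ix$. Then $k\ge2$, and $V=0$ on a face $\lambda_j=\alpha_i$. On this face the $k$ points $(\lambda_l,f_l(\lambda_l))$ lie on the graph of a polynomial of degree at most $k-2$. Any $k-1$ of the points determine it, so it does not depend on $\lambda$. Subtracting it from all the $f_l$ gives $V=f_j/\Pi_j$.

The function $V^2$ is even, so $f_j^2=\Pi_j^2V^2$ is analytic on the closed interval. At an endpoint shared with a neighbouring interval, its Taylor series is divisible by $\lambda_j-\lambda_{j\pm1}$. It depends on $\lambda_j$ alone, so it vanishes. All odd parts are therefore zero.

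*Step 3. Poles of polar nets.*

A remaining point of nonanalyticity would be a common pole of three polar nets. This is impossible when $\ell$ is common.

For $n=2$, project stereographically from that point. We obtain
$$\sum_{j=1}^3\psi_j(|\zeta-c_j|)=0,\qquad\zeta\in\mathbb R^2,$$
with distinct centres $c_j$ and nonzero functions $\psi_j=O(|\zeta|^{-4})$. The Fourier transform gives $\sum_j e^{-i\xi\cdot c_j}\widehat\psi_j(|\xi|)=0$. On each circle $|\xi|=r>0$ the three exponentials are independent, as their growth on the complexified circle shows. So all $\psi_j$ vanish, a contradiction.

Thus $V$ is analytic at the poles, and $f$ is analytic at $\pm1$. ∎

**Lemma 4.** *The forms $\ell_j$ of the four nets can be chosen equal, and then all four functions $f$ are entire.*

*Proof.* A polar net has at most one imaginary leaf that it shares with two or more of the other nets. Two such leaves would both belong to one of the other three nets, contrary to Lemma 1(iii). If such a leaf exists, we take it as $\ell_j=0$. When the nets already have a common $\ell$, this changes nothing.

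Outside $\Sigma$, each covector is characteristic for at most one net. Apply Zerner's theorem to expanding concentric balls. It shows that the members of $\mathcal W$ continue analytically along every path in $\mathcal X\setminus\Sigma$.

Suppose that the function $f$ of $W_1$ is not entire. Let $\Omega$ be the largest open ellipse in which it is holomorphic, with foci at the ends of its segment. Let $t_0\in\partial\Omega$ be a singular point. For a polar net, write $\lambda_1=e\cdot x$ in this proof.

By (6.1), $W_1$ is holomorphic on the set where all $\lambda_j$ lie in $\Omega$. Let $\mathcal D$ be the component of this set that contains $S^n$. Paths of the $\lambda_j$ that avoid the eigenvalues lift to the complex sphere; in the polar case they must avoid $\pm1$. So $\partial\mathcal D$ contains an open piece of the leaf $\Lambda=\{\lambda_1=t_0\}$, along which the other roots are distinct and lie in $\Omega$. The normal to $\Lambda$ is not null there.

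At most one other net has $\Lambda$ as a leaf. If $N_1$ is conical, this is Lemma 1(ii). If it is polar and $t_0$ is not real, it is Lemma 1(iii). If it is polar and $t_0$ is real, then $\Lambda$ is imaginary, and the claim follows from the choice of $\ell_1$.

By Lemma 1(i), the normal at a generic point $y$ of this piece is noncharacteristic for two of the nets. Near $y$, the set $\Sigma$ is contained in $\Lambda$. Let $U$ be the part of a small neighbourhood of $y$ where $\lambda_1\in\Omega$. It is simply connected and does not meet $\Sigma$.

Continue $\mathcal W$ to $U$ along a path in the connected set $\mathcal D\setminus\Sigma$. By Zerner's theorem two members extend across $y$, so $W_1$ does too. Solving (4.2) for $f(\lambda_1)$, with the other roots fixed, extends $f$ across $t_0$. This contradiction shows that $f$ is entire.

Each $W_j$ is now holomorphic outside $\ell_j=0$. Suppose that $\ell_1$ differs from both $\ell_2$ and $\ell_3$. Since $W_1$ is a combination of $W_2$ and $W_3$, it is then holomorphic outside a set of codimension two, and hence on all of $\mathcal X$. But $\mathcal O_{\mathcal X}(-2)$ has no nonzero sections.

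So in every triple each form equals one of the other two, and all four coincide. ∎

## 7 The degree of the potentials

From now on $\ell$ is common. Put $q_j=x\cdot A_jx$. The nets are distinct, so the $q_j$ are pairwise nonproportional on the null quadric
$$\mathcal N=\{\ell=0,\ x\cdot x=0\}.$$

**Lemma 5.** *The four functions $f$ are polynomials.*

*Proof.* Work near a generic point of $\mathcal N$. For a conical net, (4.1) shows that one root behaves like $\lambda_1\sim-q/\ell^2$, while the others stay bounded. The function $\tau=\lambda_1^{-1/2}$ is holomorphic and has a simple zero on $\mathcal N$.

The part of the integral (6.1) around the bounded roots is holomorphic. Therefore
$$V=u\,\varphi(\tau)+h,\qquad\varphi(\tau)=\tau^{2k-2}f(\tau^{-2}),$$
with $u\ne0$ and $h$ holomorphic. For a polar net the same holds with $\tau=\ell/(e\cdot x)$ and $\varphi(\tau)=f(1/\tau)$.

On $\mathcal N$ the ratio $\tau_i^2/\tau_j^2$ is a constant multiple of $q_j/q_i$, so it is not constant. By Lemma 2 each $\varphi$ is meromorphic at $0$. Hence each $f$ is a polynomial. ∎

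Each $V_j$ is thus a polynomial on the sphere. Its leading form on $\mathcal N$ is read off from (6.1):
$$\mathrm{const}\cdot q^m\ \text{ in degree }2m\ \text{ (conical net)},\qquad \mathrm{const}\cdot(e\cdot x)^D\ \text{ in degree }D\ \text{ (polar net)}.\tag{7.1}$$
A leading form of positive degree therefore determines the net.

*Proof of Proposition 3.* Let $D\ge1$ be the largest of the four degrees, and let $Z_j$ be the part of $V_j$ of degree $D$, restricted to $\mathcal N$. The $Z_j$ lie in a pencil. If one of them vanished, the other three would be nonzero and proportional. By (7.1), all four are therefore nonzero and pairwise nonproportional.

Suppose that $D\ge3$. Every $Z_j$ is then an $m$-th power for one and the same $m\ge2$. We take $m=D/2$ if $D$ is even. If $D$ is odd, all the nets are polar and we take $m=D$.

We now use the classical fact that a pencil on a rational curve cannot contain four such powers. Restrict to a generic conic in $\mathcal N$. The ratio $Z_1/Z_2$ defines a map $\mathbb P^1\to\mathbb P^1$ of some degree $N\ge1$. Each $Z_i/Z_j$ is a Möbius transform of this map and is an $m$-th power. So over four distinct values all multiplicities are divisible by $m$. The Riemann–Hurwitz formula gives
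$$2N-2\ \ge\ 4\Big(N-\frac Nm\Big)\ \ge\ 2N,$$
which is absurd. Hence $D\le2$.

If $D=1$, all the potentials are affine.

Let $D=2$, and suppose that some member has a nonzero linear part. Then at least three members do. Their nets are polar, and their axes $e_j$ are parallel to the linear parts. These axes lie in one plane and are pairwise nonparallel. So the three forms $(e_j\cdot x)^2$ are independent modulo $x\cdot x$. This is impossible, because the $Z_j$ lie in a pencil.

All the potentials are therefore even. Since $x\cdot x=1$, they are quadratic forms. ∎

## 8 On a pencil of quartic potentials

It remains to show that three values are not enough. The example comes from the identity
$$(x_1^2-x_2^2)^2+(2x_1x_2)^2=(x_1^2+x_2^2)^2 .$$

The potential $(x\cdot Ax)^2-x\cdot A^2x$ is separable in the net of $A$ [20]. Indeed, expanding (4.1) at $t=\infty$ writes it in the form (6.1), with $f$ a polynomial of degree $k+1$. On $S^n$ put
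$$w_1=2+(x_1^2-x_2^2)^2-x_1^2-x_2^2,\qquad w_2=2+4x_1^2x_2^2-x_1^2-x_2^2 .$$
Then $w_1$, $w_2$ and $w_1+w_2$ are separable in the nets of the forms $x_1^2-x_2^2$, $2x_1x_2$ and $x_1^2+x_2^2$, respectively.

Both $w_1$ and $w_2$ take values in $[1,2]$, so $v=w_2-\tfrac13w_1$ is positive. We have
$$w_1+av=w_1,\quad\tfrac34(w_1+w_2),\quad3w_2\qquad\text{for}\qquad a=0,\ \tfrac34,\ 3 .$$

Take $H=|p|^2+w_1$. Then $H+av$ is separable for these three values. The potentials are quartic, so cases (b) and (c) of Proposition 1 fail. Any separable polynomial has the form (6.1), by Step 2 of Lemma 3, and restriction to a coordinate line shows that its $f$ is a polynomial. So (7.1) applies, and $w_1,w_2$ have no common net. Case (a) fails too.

For $n=2$ take $H=(|p|^2-w_1)/v$. Its potential is negative, and its Jacobi metrics are $w_1+Ev$ times the round metric. They have nontrivial quadratic integrals for $E=0,\tfrac34,3$.

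On $\mathcal X$ these metrics have poles of order six. Round metrics have poles of order two, and the Jacobi metrics of (3.1) have poles of order at most four. So $H$ is not of the form (3.1). The three nets are distinct, so by fact 3 of Section 3 it has no nontrivial quadratic integral. This completes the proofs of Propositions 1 and 2.

## 9 Conclusion

For systems of Benenti type on closed manifolds, separability at four values of the coupling determines the Kepler change of time. It either keeps the separated variables, as in [1], or comes from a pencil of Neumann systems or of spherical pendulums. On closed surfaces the same two families are the only way in which separation on four energy levels can fail to give a global quadratic integral.

Several questions are not settled here. Without compactness the list is longer; the plane Kepler problem in a constant field whose direction changes with $a$ is one more example. For $n\ge3$ we have not treated Stäckel systems that have no tensor (2.1). We also do not know the sharp number of couplings for integrals of degree three or more, such as those of the Toda lattices and the Goryachev–Chaplygin top.
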